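\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\def\a{\alpha}
\def\d{\delta}
\def\e{\epsilon}
\def\la{\lambda}
\def\G{\Gamma}
\def\Pr{\mbox{{\bf Pr}}}
\def\E{\mbox{{\bf E}}}
\def\whp{{\bf whp}}
\def\emb{{\rm emb}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{{\bf Finding Loose Hamilton Cycles and Perfect Matchings in Random Hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subject to divisibility, order $n\log n$ random edges suffice for a $k$-uniform hypergraph to contain a loose Hamilton cycle and a perfect matching. We ask how many edges are needed to {\em find} them. For $k\ge3$ and $0\le\ell<k/2$ let
$$\a=\max\set{\frac{k-2\ell}{2},\ \frac{k+2\ell}{4}}.$$
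We give a polynomial time algorithm that finds a Hamilton $\ell$-cycle when there are $\Omega(n^\a)$ random edges. The algorithm is stable under the deletion of an edge. We prove that no stable algorithm, and in particular no low degree polynomial, succeeds with $n^{\a-\e}$ edges. For $k=3$ this puts the threshold at $n^{5/4}$ edges for loose Hamilton cycles and at $n^{3/2}$ edges for perfect matchings.
\end{abstract}

\section{Introduction}
In the random graph $G_{n,p}$, P\'osa rotations find a Hamilton cycle in polynomial time as soon as one is likely to exist \cite{BFF}. For hypergraphs the question of existence is by now well understood. Johansson, Kahn and Vu \cite{JKV} showed that order $n\log n$ random edges give a perfect matching, and Frieze \cite{F} used their theorem to obtain loose Hamilton cycles in the 3-uniform case. Later work has given all uniformities \cite{DF}, sharp thresholds \cite{FP}, \cite{NS} and hitting times \cite{K}, \cite{LL}. These proofs do not supply efficient algorithms. Such algorithms are known near the threshold for tight cycles \cite{ABKP}, \cite{AKPP}, but not for loose cycles or perfect matchings. In this paper we locate the threshold for finding these structures by stable algorithms. It exceeds the threshold for existence by a power of $n$, and it is lower for loose cycles than for matchings.

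Fix $k\ge3$ and $0\le\ell<k/2$, and put $s=k-\ell$ and $h=k-2\ell$. An {\em $\ell$-path} in a $k$-uniform hypergraph is a sequence of edges in which consecutive edges share exactly $\ell$ vertices and all other pairs are disjoint. An {\em $\ell$-cycle} is a cyclic sequence of the same kind. We identify it with its set of edges, and call it {\em Hamilton} if it covers every vertex. So $\ell=1$ gives loose Hamilton cycles and $\ell=0$ gives perfect matchings. We always assume that $s\mid n$.

Let $H=H_{n,p;k}$ contain each $k$-subset of $[n]$ independently with probability $p$, and write $m=pn^k$. Thus $H$ has about $m/k!$ edges. Hamilton $\ell$-cycles appear when $m$ is of order $n\log n$ for $\ell\le1$, and of order $n^\ell$ for $\ell\ge2$ \cite{NS}. Put $\ell_+=\max\set{\ell,1}$ and
$$\a=\max\set{\frac{k-2\ell}{2},\frac{k+2\ell}{4}},\qquad
L=\begin{cases}(n^\a/m)^{4/h}&\text{if }k\le6\ell,\\ (n^\a/m)^{2/(h-2)}&\text{if }k>6\ell.\end{cases}$$
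In the first case $\a=(k+2\ell)/4$. In the second case $\a=h/2$ and $h\ge3$. In both, $\a\ge\ell_++1/4$.

Let $f(H)$ be a real vector indexed by the $k$-subsets of $[n]$. It may also depend on a random seed that is independent of $H$. We say that $f$ is {\em $D$-stable} if
\begin{equation}\label{stable}
\E\sum_{e\in H}\|f(H)-f(H-e)\|^2\le Dn,
\end{equation}
where the norm is Euclidean and both terms use the same seed. An algorithm that outputs a set $C$ of edges is $D$-stable if, for some $D$-stable $f$ and every input $H$, the indicator vector ${\bf 1}_C$ has the distribution of $f(H)$. Informally, deleting an edge of the output changes about $D$ other edges. This is a form of the average sensitivity of \cite{VY}. The class includes the low degree algorithms of \cite{GJW}: if $p\le1/2$, the coordinates of $f$ are polynomials of degree at most $D$ in the edge indicators, and $\E\|f\|^2=O(n)$, then $f$ is $O(D)$-stable, see \eqref{fourier}. We will prove the following two theorems.

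\begin{theorem}\label{th1}
For every $\eta>0$ there are $c>0$ and a randomised algorithm with the following properties. If $m\ge n^{\a-c}$ then it runs in time $n^{O(1+L)}$, it is $n^\eta$-stable for large $n$, and \whp\footnote{We write \whp\ for ``with probability tending to 1 as $n\to\infty$''. The probability includes the random choices of the algorithm, which is given $p$.} it finds a Hamilton $\ell$-cycle of $H_{n,p;k}$. In particular it runs in polynomial time whenever $m=\Omega(n^\a)$.
\end{theorem}

\begin{theorem}\label{th2}
There is $c>0$ such that the following holds. Suppose that $m\ge n^{\ell_+}$, that $L\to\infty$, and that $f$ is $D$-stable with $D=o(L)$. Then \whp\ every Hamilton $\ell$-cycle $C$ of $H=H_{n,p;k}$ satisfies $\|f(H)-{\bf 1}_C\|^2>cL$.
\end{theorem}

Thus $\a$ is the threshold exponent for stable algorithms. At $m=n^\a$ we can have $D=n^\eta$ for every $\eta>0$, in polynomial time. At $m=n^{\a-\e}$ we need $D$ to be at least a fixed power of $n$, whatever the running time. For perfect matchings $\a=k/2$. For loose cycles $\a=5/4,\,3/2,\,7/4$ when $k=3,4,5$, and $\a=k/2-1$ when $k\ge6$. Degree $D$ is the usual proxy for running time $n^{O(D)}$, and in this sense the two theorems also agree on the cost of going below the threshold, throughout the range $n^{\a-c}\le m\le n^\a$. Theorem \ref{th2} does not exclude unstable polynomial time algorithms; to do so would prove that ${\rm P}\ne{\rm NP}$.

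The reason for Theorem \ref{th2} is that below $n^\a$ every Hamilton cycle is isolated, so that no local operation turns one into another.

\begin{theorem}\label{th3}
There is $c>0$ such that if $m\ge n^{\ell_+}$ and $L\to\infty$, then \whp\ any two distinct Hamilton $\ell$-cycles $C,C'$ of $H_{n,p;k}$ satisfy $|C\setminus C'|>cL$.
\end{theorem}

The work closest to Theorem \ref{th1} concerns resilience. Ferber and Kwan \cite{FK} use sparse absorbers for perfect matchings when $m\ge n^{k/2+\e}$, so for $\ell=0$ the exponent $k/2$ already occurs there, as does the use of large girth. Petrova and Truji\'c \cite{PT} use absorbers for 3-uniform loose cycles when $m$ is of order $n^{3/2}\log n$. Our algorithm combines absorption \cite{Kr}, \cite{RRS} with colour coding \cite{AYZ} and a simple form of the R\"odl nibble. For $\ell=0$, Theorem \ref{th3} is a standard expansion estimate, and $L$ is the quantity that governs the refutation of random constraint satisfaction problems in \cite{RRSc}. Freezing of hypergraph matchings was predicted in \cite{MMR}. The passage from isolation to hardness follows Huang and Sellke \cite{HS} and Mallarapu and Sellke \cite{MS}.

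We need two known results. The first is Janson's inequality \cite[Theorem 2.14]{JLR}.

\begin{theorem}\label{th4}
Take a finite list of $k$-uniform hypergraphs on $[n]$, all with the same positive number of edges, and let $X$ count the entries contained in $H_{n,p;k}$. Let $F,F'$ be the edge sets of two independent uniformly random entries, and let $\Delta=\E\big(p^{-|F\cap F'|}1_{F\cap F'\ne\emptyset}\big)$. Then $\Pr(X\le\E X/2)\le e^{-1/(8\Delta)}$.
\end{theorem}

To keep auxiliary graphs apart from hypergraphs, we speak of their {\em nodes} and {\em arcs}.

\begin{theorem}\label{th5}
There is $\gamma>0$ such that for all $r\ge3$ and $g$ there are arbitrarily large simple $r$-regular bipartite graphs $G$, of girth greater than $g$ and with arcs properly coloured $1,\ldots,r$, in which at least $\gamma\min\set{|S|,|V(G)\setminus S|}$ arcs of colours $1,2,3$ leave each set $S$ of nodes.
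\end{theorem}

Indeed, take $r$ independent random perfect matchings between two large sets. The first three have the stated expansion \whp\ \cite{AL}. The numbers of short cycles are asymptotically independent Poisson variables, so the girth condition holds with probability bounded away from zero.

The exponent $5/4$ can be seen as follows. Suppose that we exchange $t$ edges of a 3-uniform loose cycle, no two consecutive, for $t$ new ones. The $t$ middle vertices must be covered again. However, a new edge need not meet its neighbour on the cycle at the vertex that the old edge used, since it can use the middle vertex of that neighbour. We call a neighbour used in this way a {\em tie}. The old edges, the new edges and the $2t$ ties make $4t$ edges on $7t$ vertices, and $n^7p^4=1$ when $m=n^{5/4}$. Our absorbers are exchanges of this kind. They are arranged along a random cover of a long, thin graph, so that they have width $O(1+L)$ and can be found by dynamic programming.

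\section{Proof of Theorem \ref{th1}}
Let $0<\d\le1/(100k)$ be small in terms of $\eta$, and put $c=\d^2/2$ and $R_0=\lceil3/\d\rceil$. By discarding edges and distributing the rest at random, we turn the input into $3R_0+1$ independent binomial random hypergraphs of equal density. From now on $p,m,L$ refer to one of these. We can arrange that
$$n^{\a-\d^2}\le m\le n^\a,\qquad\text{and so}\qquad1\le L\le n^{4\d^2},$$
while changing $1+L$ by only a constant factor. As $\a\ge\ell_++1/4$, for large $n$ we have
\begin{equation}\label{room}
\frac{n^{\ell_++2k\d}\log^2n}{m}\le n^{-1/5}.
\end{equation}
We will use the inequality $a(a-1)\cdots(a-j+1)\ge(a/e)^j$ for $0\le j\le a$ without comment.

\subsection{Rounds}
A {\em gadget} is a finite list of $k$-uniform hypergraphs with equally many edges. Each member has the same ordered set of at most $k$ {\em roots}, and $b$ other vertices. A {\em request} is a tuple $Q$ of distinct vertices of $[n]$, one for each root. Suppose that $U\subseteq[n]$ is disjoint from $Q$ and is coloured with $b$ colours. A {\em placement} for $Q$ is a member of the gadget together with a map that sends the roots to $Q$ and the other vertices to vertices of $U$ of distinct colours.

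A {\em round} starts with $N$ pending requests, a set $U$ of available vertices disjoint from all of them, a number $\theta\in(0,1]$ and a fresh random hypergraph $H$. We colour the vertices independently and uniformly with $b$ colours. Each request becomes {\em active} independently with probability $\theta$. Each active request independently {\em proposes} a uniformly random placement among those whose edges lie in $H$, if there is one. A proposal is {\em accepted} if it shares no vertex of $U$ with another proposal. Its request is then {\em served}, and its vertices are removed from $U$.

Let $I$ be a nonempty set of edges of a member $F$, covering $v(I)$ non-root vertices. Let $\emb(I)$ be the average, over members $F'$, of the number of injections $V(I)\to V(F')$ that send edges to edges, roots to roots and non-roots to non-roots. We say that the gadget is {\em $(u,p)$-good} if for every member $F$,
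\begin{equation}\label{good}
\sum_{\emptyset\ne I\subseteq F}p^{-|I|}(6/u)^{v(I)}\emb(I)\le n^{-1/8},
\end{equation}
and the terms in which $I$ covers no root sum to at most $n^{-9/8}$.

\begin{lemma}\label{round}
Consider a round with $H=H_{n,p;k}$ and a $(u,p)$-good gadget, where $|U|\ge u\ge n^{1/2}$ and $b\le n^\d$. Suppose that $N=O(n)$ and that each request meets $O(1)$ others. Then the probability that a given active request is not served is at most $8\theta Nb^2/|U|+O(n^{-1/8})$.
\end{lemma}
\proof
With probability $1-e^{-n^{\Omega(1)}}$ each colour occurs at least $|U|/(2b)$ times in $U$. Fix such a colouring. A uniformly random placement, not necessarily in $H$, is obtained by choosing a member, a bijection from its non-roots to the colours, and a vertex of each colour. So it uses a given vertex of $U$ with probability at most $2b/|U|$, and it maps $v$ given non-roots to prescribed images with probability at most $(2e/|U|)^v\le(6/u)^v$.

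Let $F,F'$ be the edge sets of independent uniformly random placements for requests $Q,Q'$. By goodness,
$$\Delta_{Q,Q'}:=\E\big(p^{-|F\cap F'|}1_{F\cap F'\ne\emptyset}\big)\le\max_F\sum_{\emptyset\ne I\subseteq F}p^{-|I|}\Pr(I\subseteq F')$$
is at most $n^{-1/8}$, and is at most $n^{-9/8}$ when $Q$ and $Q'$ are disjoint. Let $\mu$ be the expected number of placements for a request that lie in $H$. By Theorem \ref{th4}, every request has at least $\mu/2$ of them, except with probability $e^{-n^{\Omega(1)}}$. The probability that this holds and that distinct active requests $Q,Q'$ propose two specified placements $F,F'$ is at most $4p^{|F\cup F'|}/\mu^2$. Summing over the pairs that share a vertex of $U$ gives at most $4(2b^2/|U|+\Delta_{Q,Q'})$. Now sum over $Q'$, which is active with probability $\theta$.
\qed

The {\em ends} of an $\ell$-path are two specified disjoint $\ell$-sets, one in its first edge and one in its last, whose vertices lie in no other edge. For $\ell\ge1$ a {\em connector} is an $\ell$-path of $5k$ edges, rooted at its two ends. For $\ell=0$ a connector is an edge with one root.

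\begin{lemma}\label{conn}
If $u\ge n^{1-2\d}$ and $p'\ge p/\log^2n$, then a connector and an edge with one root are both $(u,p')$-good.
\end{lemma}
\proof
Here $\emb(I)=O(1)$. For the edge, the only term is $O(n^{-1/5})$ by \eqref{room}. For the path, each component of $I$ is a subpath. If it has $i$ edges and contains $j$ of the two ends, then it has $si+(1-j)\ell\le ki$ non-roots. By \eqref{room} it contributes a factor $O(n^{-i/5+(j-1)\ell})$. This is $O(n^{-6/5})$ if $j=0$. It is $O(n^{-1/5})$ otherwise, since $j=2$ forces $i=5k$.
\qed

\subsection{Absorbers}
Let $r=h$ if $\ell=0$ and $r=h+2$ otherwise, so that $r\ge3$. Put $B=10(k+2)$, $g=\lceil B/\gamma\rceil$ and $T=\lceil\log n\rceil$. Fix a graph $G$ as in Theorem \ref{th5}, and call its two sides {\em left} and {\em right}. A large cubic graph has many disjoint cycles \cite{EP}, so we may assume that the arcs of colours $1,2,3$ contain $B+g$ node-disjoint cycles. We mark one arc on each of these.

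The graph $G_T$ has node set $V(G)\times\mathbb{Z}_T$. An arc $yz$ of $G$, with $y$ on the left, gives the arcs $(y,t)(z,t+1)$ if it is marked, and the arcs $(y,t)(z,t)$ if it is not. We call $V(G)\times\set t$ the $t$th {\em layer}.

Let $\la=\lceil KL\rceil$, where $K$ is a large constant. A {\em $\la$-cover} $\G$ of $G_T$ is obtained by replacing each node by $\la$ labelled copies, and each arc by a perfect matching between the copies of its ends. Sides and colours are inherited. A uniformly random $\la$-cover contains $j$ specified arcs with probability at most $(e/\la)^j$. Fix a left node $x^*$ of $\G$.

\begin{lemma}\label{cut}
Let $J$ be a set of fewer than $T$ nodes of $\G$ such that $J\cup\set{x^*}$ spans a subgraph containing a cycle. Then at least $B$ arcs of colours $1,2,3$ leave $J$.
\end{lemma}
\proof
Let $S$ be the projection of $J$ to $G$. A cycle of $\G$ projects to a closed non-backtracking walk, so $|S|\ge g$. Each arc leaving $S$ lifts to an arc leaving $J$, so we are done if $|V(G)\setminus S|\ge g$. Otherwise $S$ meets at least $B$ of the cycles with a marked arc. The preimage of each of these in $\G$ is a union of cycles of length at least $T$. The set $J$ meets one of those cycles without containing it, and this gives an arc leaving $J$.
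\qed

We now turn $\G$ into a hypergraph. Arcs of colours $1,\ldots,h$ are {\em private}, and the others are {\em links}. For each private arc we take one vertex. For each link we take an edge $\tau$ on $k$ new vertices, called its {\em tie}. In $\tau$ we choose $\ell$-sets $\tau^{\rm left},\tau^{\rm right},\tau^{\rm out}$, the last disjoint from the other two, with
$$|\tau^{\rm left}\cap\tau^{\rm right}|=z:=\max\set{3\ell-k,0}.$$
For each left node we take the {\em node edge} consisting of the vertices of its $h$ private arcs and the sets $\tau^{\rm left}$ of its links. We do likewise for right nodes, using $\tau^{\rm right}$.

Next we delete the node edge of $x^*$. If $\ell\ge1$ we also delete the two ties at $x^*$, identify their two sets $\tau^{\rm right}$, and discard isolated vertices. The roots are the $h$ vertices of the private arcs at $x^*$ and the $\ell$ identified vertices. Call the result $F(\G)$. The {\em absorber} is the gadget that lists $F(\G)$ for all $\la$-covers $\G$. It has $s$ roots and $b_0=O(\la T)$ other vertices, so $b_0\le n^{5\d^2}$.

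We say that an absorber is {\em off} when we use its ties and its left node edges, and {\em on} when we use its ties and its right node edges. When off it covers exactly the non-roots, and when on it covers all its vertices. For $\ell=0$ both states are matchings.

For $\ell\ge1$ we must make both states into paths. The left node edges define a perfect matching $M_0$ on the set of ties. The right node edges define another, $M_1$, if the two that meet in the identified set are regarded as one. We build a third matching $M$, starting from $M=\emptyset$. Throughout, $M\cup M_0$ and $M\cup M_1$ are disjoint unions of paths whose endpoints are the ties missed by $M$. While there are at least four such ties, we can add a pair of them that lie on different paths in both unions. When two are left, both unions are single paths. Now join the sets $\tau^{\rm out}$ of each pair in $M$ by a connector on new vertices. The two states become $\ell$-paths with the same ends, whose vertex sets differ by exactly the roots.

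\begin{lemma}\label{abs}
If $K$ is large enough then the absorber is $(n/(3R_0),p)$-good.
\end{lemma}
\proof
Give each private arc the weight $n/\la$, and each link the weight $\max\set{1,n^{2\ell}/(\la m)}$. We claim that:
\begin{enumerate}
\item[(a)] All weights lie in $[1,n^{\ell_+}]$, and links have weight at least $n^z$.
\item[(b)] Arcs of colours $1,2,3$ have weight at least $n^{1/5}$.
\item[(c)] The product of the weights at any node is at most $(m/\la)^2/K$.
\end{enumerate}
For (a), note that $m\ge n^\ell$, and that if $z>0$ then $2\ell-\a=z+3h/4$. For (b), if one of these colours is a link colour then $h\le2$, so $k<6\ell$ and $2\ell-\a\ge1/4$. For (c) we need
$$\frac{n^h}{m^2\la^{h-2}}\le\frac1K\qquad\text{and}\qquad\frac{n^{k+2\ell}}{m^4\la^h}\le\frac1K.$$
If $k>6\ell$, the first fraction is $(L/\la)^{h-2}$ and the second is $o(1)$. If $k<6\ell$, the second is $(L/\la)^h$ and the first is $o(1)$. If $k=6\ell$ then $h\ge4$, the second is $(L/\la)^h$ and the first is $L^{h/2}/\la^{h-2}\le(L/\la)^{h-2}$. This proves the claim.

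Below, $\kappa$ denotes constants that do not depend on $K$. Fix a member $F$ and $I\subseteq F$. We regard two edges as adjacent if they share a non-root, and suppose first that $I$ is connected. An embedding of $I$ in some $F(\G)$ assigns to each edge of $I$ a node or a link of $G_T$, by projection. We call this assignment its {\em pattern}. As $G_T$ has $O(T)$ nodes and bounded degree, at most $O(T)\kappa^{|I|}$ patterns can occur.

Fix such a pattern, and suppose that it makes $i\ge1$ edges of $I$ into node edges. Among these, let $j_0$ pairs share the vertex of a private arc, let $j_1$ pairs meet a common tie of $I$, and let $j_2$ pairs share $z>0$ vertices of a tie that is not in $I$. Let $j_3$ ties of $I$ meet just one node edge of $I$, and let $\rho\le k$ be the number of incidences between edges of $I$ and roots. These numbers are determined by $I$ and the pattern, and
$$|I|=i+j_1+j_3\le3i,\qquad v(I)=k|I|-j_0-2\ell j_1-zj_2-\ell j_3-\rho.$$
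There are at most $\la^i$ ways to choose the nodes of $\G$ for the node edges. Then $j_0+j_1$ specified arcs must be present in $\G$, and given $\G$ the positions of the ties are determined. So the pattern contributes at most $(k!)^{|I|}\la^i(e/\la)^{j_0+j_1}$ to $\emb(I)$. Its contribution to \eqref{good} is therefore at most $\kappa^{|I|}\Psi$, where
$$\Psi=\Big(\frac\la m\Big)^i\Big(\frac n\la\Big)^{j_0}\Big(\frac{n^{2\ell}}{\la m}\Big)^{j_1}n^{zj_2}\Big(\frac{n^\ell}m\Big)^{j_3}n^\rho.$$

Take any $\G$ and any embedding with this pattern, and let $J$ be the set of nodes used. It is a connected set of $i$ nodes, not containing $x^*$. By (a), $\Psi$ is at most $(\la/m)^in^\rho$ times the product of the weights of the arcs inside $J$. Hence by (c),
\begin{equation}\label{bdry}
\Psi\le K^{-i/2}n^k\prod_{a\text{ leaving }J}\text{weight}(a)^{-1/2}.
\end{equation}
There are three cases.
\begin{enumerate}
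\item[(i)] If $i\ge T$, then \eqref{bdry} gives $\Psi\le K^{-i/4}n^{-2}$, provided that $\log K\ge4(k+2)$.
\item[(ii)] If $i<T$ and $J\cup\set{x^*}$ does not span a forest, then Lemma \ref{cut}, (b) and \eqref{bdry} give $\Psi\le K^{-i/2}n^{k-B/10}=K^{-i/2}n^{-2}$.
\item[(iii)] Otherwise $J$ spans a tree and sends at most one arc to $x^*$, so $\rho\le\ell_+$. By (a) and \eqref{room}, $\Psi\le(\la n^{\ell_+}/m)^in^{\rho-\ell_+}\le n^{-i/5+\rho-\ell_+}$.
\end{enumerate}
So for large $n$ we always have
\begin{equation}\label{psi}
\Psi\le K^{-|I|/12}n^{-1/6},\qquad\text{and}\qquad\Psi\le K^{-|I|/12}n^{-7/6}\ \text{ if }\rho=0.
\end{equation}
If $i=0$ then $I$ is a single tie, with $\la$ possible positions. We take $\Psi=\la/m$, and \eqref{psi} holds again.

The hypergraph $F$ has at most $O(\la T)\kappa^j$ connected sets of $j$ edges, and $\la T^2=o(n^\d)$. So for large $K$ our bounds, summed over all connected $I$ and all patterns, total at most $n^{\d-1/6}$. Those with $\rho=0$ total at most $n^{\d-7/6}$. For general $I$ the bound for a pattern is the product of the bounds for its components, because different components require different arcs of $\G$. The two sums in the definition of goodness are therefore at most $\exp(n^{\d-1/6})-1\le n^{-1/8}$ and $\exp(n^{\d-7/6})-1\le n^{-9/8}$.
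\qed

\begin{lemma}\label{dp}
A proposal for the absorber can be sampled in time $n^{O(\la)}$.
\end{lemma}
\proof
The {\em data} of a placement at layer $t$ consist of the matchings of $\G$ above the arcs of $G_T$ that meet layer $t$, and the images of all vertices that belong to the arcs of these matchings. There are $n^{O(\la)}$ possibilities. Only consecutive layers have data in common, and the presence of the edges in $H$ can be checked one layer at a time. A consistent cyclic sequence of data is a placement exactly when all $b_0$ colours appear on the non-roots. So we can count the placements in $H$ by dynamic programming over the layers, remembering the data of the first layer, the data of the current layer and the set of colours seen. There are $n^{O(\la)}2^{b_0}=n^{O(\la)}$ states. Tracing back through the counts gives a uniform sample.
\qed

\subsection{The algorithm}
Let $q$ be the power of 2 with $n^{1-\d}\le q<2n^{1-\d}$, and take a complete binary tree with $q$ leaves. We give its nodes disjoint {\em blocks} of vertices, of size 1 for a leaf and size $s$ for an internal node. Let $X$ and $Y$ be the unions of the leaf blocks and of the internal blocks. An $s$-set is {\em local} if it lies in the union of the blocks of an internal node and its two children. There are $O(q)$ local sets, and each meets $O(1)$ others.

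If $X'\subseteq X$ and $s$ divides $|X'|$, then the following rule partitions $X'\cup Y$ into local sets. For a node of the tree, let $j\in\set{0,\ldots,s-1}$ be the residue modulo $s$ of the number of vertices of $X'$ in its subtree. The node passes the first $j$ vertices of its block to its parent. An internal node splits the other $s-j$ vertices of its block, together with those that it receives, into $s$-sets in a fixed way. The top node passes nothing. We write $\Pi(X')$ for the resulting family. If $s$ does not divide $|X'|$ we define $\Pi(X')$ by the same rule, ignoring what the top node passes. Adding a vertex to $X'$ changes $O(\log n)$ members of $\Pi(X')$.

We also fix some disjoint $\ell_+$-sets outside $X\cup Y$, called {\em posts}, whose number is specified below. Let $V'$ be the set of vertices outside $X$, $Y$ and the posts. Split $X$ into halves $X_1,X_2$.

To serve requests {\em sparsely} in a fixed set, we split the set into $R_0$ fixed parts of nearly equal size, and run one round with $\theta=1$ in each part. The algorithm has five stages. It carries on even if some requests are left unserved.

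\medskip\noindent{\bf Stage 1.} Request an absorber rooted at each local set, and serve these requests sparsely in $V'$.

\medskip\noindent{\bf Stage 2.} If $\ell=0$, request a connector rooted at each post. If $\ell\ge1$, request the connectors that make each absorber found into a path. Also list these absorbers in the order of their local sets, followed by the posts, and request a connector between each two consecutive items. Here a post counts as a path whose two ends coincide.

Let $b$ be the number of non-roots of a connector. Starting with all unused vertices of $V'$ available, run $R=\lceil6\d\theta^{-1}\log n\rceil$ rounds with $\theta=1/(32b)$. For these we split one of our random hypergraphs into $R$ independent ones, each with edge probability at least $p/R$.

\medskip\noindent{\bf Stage 3.} Request an edge rooted at each unused vertex of $V'$, and serve these requests sparsely in $X_1$.

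\medskip\noindent{\bf Stage 4.} If $\ell\ge1$, append the edges from Stage 3 to the list in the order of their roots, with ends chosen by a fixed rule. Request connectors between the new consecutive pairs, and from the last item to the first. For every $\ell$, serve all pending connector requests, including those left from Stage 2, sparsely in $X_2$.

\medskip\noindent{\bf Stage 5.} Let $X'$ be the set of vertices of $X$ not used in Stages 3 and 4. Turn on the absorbers rooted at members of $\Pi(X')$, and turn the others off. Output their edges, the connectors and the edges from Stage 3.

\medskip
Let $N$ and $U$ be the number of requests and the available set in Stage 2. If Stage 1 serves every request, then $|U|-Nb$ is not random. It would be $n-o(n)$ with no posts, and each post lowers it by $\ell_++b$. We choose the number of posts to make
$$n^{1-2\d}\le|U|-Nb\le2n^{1-2\d}.$$
The posts then take at most $n/3$ vertices, so $|V'|\ge n/2$. The quantity $|U|-Nb$ stays constant during Stage 2, and it is larger if Stage 1 fails. So the lower bound always holds.

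We now check that all requests are served \whp. In Stage 1 there are $O(n^{1-\d})$ requests and $b_0\le n^{\d/4}$. By Lemmas \ref{round} and \ref{abs}, a pending request survives a round with probability $O(n^{-\d/2})$. So \whp\ none survives $R_0$ rounds.

In Stage 2, Lemmas \ref{round} and \ref{conn} show that each round serves a pending request with probability at least $\theta/2$. The expected number left at the end is at most $n(1-\theta/2)^R\le n^{1-3\d}$. So \whp\ at most $n^{1-2\d}$ requests and $O(n^{1-2\d})$ available vertices remain. Stages 3 and 4 then have $O(n^{1-2\d})$ requests, and parts of size $\Omega(n^{1-\d})$. A request survives one of their rounds with probability $O(n^{-\d})$, so \whp\ all are served.

With every absorber off, we now have an $\ell$-cycle that covers exactly the vertices outside $X'\cup Y$. Its number of vertices is divisible by $s$, as are $n$ and $|Y|$. Hence $s$ divides $|X'|$ and $\Pi(X')$ partitions $X'\cup Y$. So the output is a Hamilton $\ell$-cycle. Proposals for edges and connectors can be sampled by enumeration, and Lemma \ref{dp} gives the running time $n^{O(\la)}=n^{O(1+L)}$.

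\subsection{Stability}
We realise the output distribution by the following seed. It says, for each $k$-set, which of our random hypergraphs receive it if it is in the input. For each round it contains the colouring and, for each possible request, an activity bit and a uniformly random ordering of all pairs consisting of a member of the gadget and an injection into $[n]$ with those roots. An active request proposes the first pair that is a placement lying in the hypergraph of the round. Here $\kappa$ denotes constants that depend only on $k$.

Fix a $k$-set $e$, and compare the runs on an input with and without $e$. Let $d$ be the total number of pending requests, available vertices and accepted placements that belong to just one of the runs. Consider a round with hypergraph $H$ and available sets $U,U'$, and condition on the earlier rounds. Let $a$ be the number of requests whose proposals in the two runs differ. We claim that
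\begin{equation}\label{step}
\E a\le d+1.
\end{equation}
Suppose first that both runs use $H$. In a sparse round $U=U'$, so common requests make the same proposals. In Stage 2, consider the proposal that a common request would make if $U\cup U'$ were available. The two runs agree on this request unless that proposal meets $U\triangle U'$. By symmetry this has probability at most $b|U\triangle U'|/|U|$, and there are at most $|U|/b$ requests. So the expected number of differences is at most $d$. Replacing $H$ by $H-e$ in the second run adds at most $O(n)\Pr(e\in H)=o(1)$, since $p\le n^{\a-k}\le n^{-3/2}$. This proves \eqref{step}.

Suppose that the gadget of the round has $b'$ non-roots. A proposal made in both runs but accepted in only one must meet a changed proposal of the other run. Accepted proposals have disjoint sets of non-roots, so there are at most $2b'a$ such proposals. The round therefore increases $d$ by at most $\kappa b'^2a$, and multiplies the expectation of $d+1$ by at most $\kappa b'^2$. Forming the requests and the available set of a new stage multiplies $d$ by at most $\kappa b_0$, since changing one item of a list affects only its two neighbours. The outputs differ in at most $\kappa db_0\log n$ edges.

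The two runs agree until the first round in which $e$ belongs to a proposal, and they agree throughout if there is no such round. If $e$ belongs to $a_e$ proposals in that round, then only these proposals change. Conditional on the history up to then, the expected difference between the outputs is at most
$$a_e\,(\kappa b_0^2)^{3R_0}\,\kappa^R\,(\kappa b_0\log n)^4\le a_en^{\kappa\d},$$
where we used $b_0\le n^{5\d^2}$ and $R\le\kappa\d\log n$. Finally $\sum_ea_e=O(nb_0\log n)$, as there are $O(\log n)$ rounds with $O(n)$ proposals each. So \eqref{stable} holds with $D=n^{\kappa\d}$. Taking $\d\le\eta/\kappa$ completes the proof of Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th3}}
Here $\kappa$ denotes constants that depend only on $k$. Let $C\ne C'$ be Hamilton $\ell$-cycles, and put $A=C\setminus C'$, $A'=C'\setminus C$ and $t=|A|=|A'|$. We show that for $t\le L$ the probability that $H$ contains such a pair is at most $(\kappa t/L)^t$. This is enough, because for small $c$ the sum of these bounds over $1\le t\le cL$ is $O(1/L)$.

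\medskip\noindent{\bf Case 1: $k>6\ell$.} Each edge of $A$ has $h$ vertices that lie in no other edge of $C$, and these must be covered by $A'$. So if we write out the $2t$ edges of $A\cup A'$ as a sequence of $2kt$ vertices, then at least $ht$ entries repeat an earlier one. The expected number of such sets of edges in $H$ is at most
$$\frac{2^{2kt}(2kt)^{ht}n^{2kt-ht}p^{2t}}{(2t)!}\le\Big(\frac{\kappa t^{h-2}m^2}{n^h}\Big)^t=\big(\kappa(t/L)^{h-2}\big)^t.$$

\medskip\noindent{\bf Case 2: $k\le6\ell$.} Now $\ell\ge1$. The common edges form $j$ vertex-disjoint $\ell$-paths, where $0\le j\le t$. Let $Z$ be the set of their first and last edges, and let $y=|Z|\le2j$. The set $W$ of vertices in no common edge has size $w=st-\ell j$.

If $j\ge1$, then each of $A$ and $A'$ consists of $j$ paths. Their ends are subsets of edges of $Z$, and their other vertices partition $W$. An ordered list of these paths is determined by their lengths, their ends and an ordering of $W$. So given $Z$ and $W$, there are at most $2^t(2^ky)^{2j}w!/j!$ choices for each of $A$ and $A'$. This bound also holds for $j=0$, when it equals $w!$.

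The $y+2t$ edges of $Z\cup A\cup A'$ are distinct. So for given $j$ and $y$ the expected number of these configurations in $H$ is at most
$$\frac{m^y}{y!}\cdot\frac{n^w}{w!}\left(\frac{2^t(2^ky)^{2j}w!}{j!}\right)^2p^{2t}
\le\kappa^t\Big(\frac mt\Big)^y(nt)^wt^{2j}p^{2t}
\le\kappa^tm^{2j}(nt)^{st-\ell j}p^{2t}.$$
We used $x!\ge t^xe^{-t}$ for $x=y,j$, and $m\ge t$. As $m^2\ge n^{2\ell}\ge(nt)^\ell$, the last expression is largest for $j=t$, when it equals
$$\Big(\frac{\kappa t^hm^4}{n^{k+2\ell}}\Big)^t=\big(\kappa(t/L)^h\big)^t.$$
Summing over the $O(t^2)$ values of $j$ and $y$ only changes $\kappa$. \qed

\section{Proof of Theorem \ref{th2}}
Since $L\to\infty$ we have $p=o(1)$. Obtain $H'$ from $H$ by resampling each $k$-set independently with probability $\e$. For each value of the seed, expand $f=\sum_S\hat f(S)\chi_S$ in the orthonormal basis $\chi_S=\prod_{e\in S}(1_{e\in H}-p)/\sqrt{p(1-p)}$. Then
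\begin{equation}\label{fourier}
\E\sum_{e\in H}\|f(H)-f(H-e)\|^2=\frac1{1-p}\,\E\sum_S|S|\,\|\hat f(S)\|^2.
\end{equation}
Also $\E(\chi_S(H)\chi_{S'}(H'))$ equals $(1-\e)^{|S|}$ if $S=S'$, and 0 otherwise. Therefore
\begin{equation}\label{noise}
\E\|f(H)-f(H')\|^2=2\,\E\sum_S\big(1-(1-\e)^{|S|}\big)\|\hat f(S)\|^2\le2\e Dn.
\end{equation}

We can couple $H\cup H'$ to lie in $H_{n,2p;k}$. So by Theorem \ref{th3} there is $c>0$ such that \whp\ any two distinct Hamilton $\ell$-cycles of $H\cup H'$ satisfy $\|{\bf 1}_C-{\bf 1}_{C'}\|\ge3\sqrt{cL}$. Say that $f$ {\em succeeds} on $H$ if $\|f(H)-{\bf 1}_C\|\le\sqrt{cL}$ for some Hamilton $\ell$-cycle $C$ of $H$, and let $C(H)$ be the first such cycle. Let $\pi$ be the probability of success.

For a fixed seed, let $\phi$ be the indicator of success. Then
$$\E(\phi(H)\phi(H'))=\sum_S(1-\e)^{|S|}\hat\phi(S)^2\ge(\E\phi)^2.$$
Averaging over the seed, we see that $f$ succeeds on both $H$ and $H'$ with probability at least $\pi^2$. When it does, and the cycles of $H\cup H'$ are separated as above, either $C(H)=C(H')$ or $\|f(H)-f(H')\|\ge\sqrt{cL}$. In the first case all $n/s$ edges of $C(H)$ are in $H'$. Given $H$ and the seed, each of them is lost independently with probability $\e(1-p)\ge\e/2$. For the second case we use \eqref{noise} and Markov's inequality. This gives
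$$\pi^2\le o(1)+e^{-\e n/(2s)}+\frac{2\e Dn}{cL}.$$
As $D=o(L)$, we can choose $\e$ so that $\e n\to\infty$ and $\e Dn=o(L)$. So $\pi\to0$. \qed

\noindent{\bf Remark 1.} For perfect matchings there is also some evidence against unstable algorithms. Give each edge $e$ of two independent copies of $H_{n,p;k}$ a label in $\mathbb{R}/\mathbb{Z}$. Suppose that the labels are either independent and uniform, or equal to $\sum_{v\in e}x_v$ for unknown $x_v$, plus independent centred Gaussian errors of variance $o(1/n)$. Find a perfect matching in each copy, and subtract the two label sums. The result is uniform in the first case, and is $o(1)$ \whp\ in the second. So any efficient algorithm for perfect matchings tells the two cases apart. This is a version of the sparse learning with errors problem \cite{JLS}, with coefficients 0 and 1. We know of no polynomial time test for it when $m\le n^{k/2-\e}$.

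\medskip\noindent{\bf Remark 2.} The same obstruction occurs in random graphs. If two triangle factors differ in $t$ triangles each, then these triangles have at least $5t$ edges on $3t$ vertices. The expected number of such subgraphs of $G_{n,p}$ with exactly $5t$ edges is at most $(\kappa t^2n^3p^5)^t$. So the proof of Theorem \ref{th2} applies to triangle factors, with $L=(n^3p^5)^{-1/2}$. Thus $n^{o(1)}$-stable algorithms cannot improve the exponent in Krivelevich's bound $p=O(n^{-3/5})$ \cite{Kr}, although triangle factors exist at $p=n^{-2/3+o(1)}$ \cite{JKV}.

\begin{thebibliography}{99}
\bibitem{ABKP} P. Allen, J. B\"ottcher, Y. Kohayakawa and Y. Person, Tight Hamilton cycles in random hypergraphs, {\em Random Structures and Algorithms} 46 (2015).
\bibitem{AKPP} P. Allen, C. Koch, O. Parczyk and Y. Person, Finding tight Hamilton cycles in random hypergraphs faster, {\em Combinatorics, Probability and Computing} 30 (2021).
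\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Color-coding, {\em Journal of the ACM} 42 (1995).
\bibitem{AL} A. Amit and N. Linial, Random lifts of graphs: edge expansion, {\em Combinatorics, Probability and Computing} 15 (2006).
\bibitem{BFF} B. Bollob\'as, T. Fenner and A. Frieze, An algorithm for finding Hamilton paths and cycles in random graphs, {\em Combinatorica} 7 (1987).
\bibitem{DF} A. Dudek and A. Frieze, Loose Hamilton cycles in random uniform hypergraphs, {\em Electronic Journal of Combinatorics} 18 (2011).
\bibitem{EP} P. Erd\H{o}s and L. P\'osa, On independent circuits contained in a graph, {\em Canadian Journal of Mathematics} 17 (1965).
\bibitem{FK} A. Ferber and M. Kwan, Dirac-type theorems in random hypergraphs, {\em Journal of Combinatorial Theory B} 155 (2022).
\bibitem{F} A. Frieze, Loose Hamilton cycles in random 3-uniform hypergraphs, {\em Electronic Journal of Combinatorics} 17 (2010), N28.
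\bibitem{FP} A. Frieze and X. P\'erez-Gim\'enez, The threshold for loose Hamilton cycles in random hypergraphs, arXiv:2503.05121.
\bibitem{GJW} D. Gamarnik, A. Jagannath and A. Wein, Low-degree hardness of random optimization problems, {\em Proceedings of FOCS} (2020).
\bibitem{HS} B. Huang and M. Sellke, Strong low degree hardness for stable local optima in spin glasses, preprint (2025).
\bibitem{JLS} A. Jain, H. Lin and S. Saha, A systematic study of sparse LWE, {\em Proceedings of CRYPTO} (2024).
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, {\em Random Graphs}, Wiley, 2000.
\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, Factors in random graphs, {\em Random Structures and Algorithms} 33 (2008).
\bibitem{K} J. Kahn, Hitting times for Shamir's problem, {\em Transactions of the American Mathematical Society} 375 (2022).
\bibitem{Kr} M. Krivelevich, Triangle factors in random graphs, {\em Combinatorics, Probability and Computing} 6 (1997).
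\bibitem{LL} J. Le\'on and X. Liu, Hitting time for loose Hamilton cycles in the random hypergraph process, arXiv:2610.29894.
\bibitem{MS} R. Mallarapu and M. Sellke, Strong low degree hardness for the number partitioning problem, preprint (2025).
\bibitem{MMR} O. Martin, M. M\'ezard and O. Rivoire, Random multi-index matching problems, arXiv:cond-mat/0507180.
\bibitem{NS} B. Narayanan and M. Schacht, Sharp thresholds for nonlinear Hamiltonian cycles in hypergraphs, {\em Random Structures and Algorithms} 57 (2020).
\bibitem{PT} K. Petrova and M. Truji\'c, Transference for loose Hamilton cycles in random 3-uniform hypergraphs, {\em Random Structures and Algorithms} 65 (2024).
\bibitem{RRSc} P. Raghavendra, S. Rao and T. Schramm, Strongly refuting random CSPs below the spectral threshold, {\em Proceedings of STOC} (2017).
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, {\em Combinatorics, Probability and Computing} 15 (2006).
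\bibitem{VY} N. Varma and Y. Yoshida, Average sensitivity of graph algorithms, {\em Proceedings of SODA} (2021).
\end{thebibliography}
\end{document}
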